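\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=magenta}

\newcommand{\1}{\mathds{1}}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\hofib}{\mathrm{hofib}}
\newcommand{\aut}{\mathrm{Aut}}
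\newcommand{\Aut}{\mathcal{A}ut}
\newcommand{\brpic}{\mathrm{BrPic}}
\newcommand{\BrPic}{\mathcal{B}r\mathcal{P}ic}
\renewcommand{\Vec}{\mathrm{Vec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]
  {\renewcommand{\restatedname}{Theorem \ref{#1}}\begin{restatedinner}}
  {\end{restatedinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A central simple proof]{A central simple proof of the Brauer-Picard exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanford recently placed the Brauer-Picard groupoid of a fusion category over an arbitrary field in a fiber sequence, and derived a 6-term exact sequence that ends in Galois cohomology.
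We give a short proof of both results, modeled on the centralizer theorem for central simple algebras.
One invertibility criterion describes all of the homotopy fibers at once, and also shows that the last map is a homomorphism.
We need neither the nondegeneracy of the Drinfeld center nor the 4-category of braided tensor categories, and the proof applies even when the center is not semisimple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invertible bimodule over a fusion category $\cC$ induces a braided autoequivalence of the Drinfeld center $\cZ(\cC)$.
Etingof, Nikshych, and Ostrik organized this construction into a map of higher groups
\[\Phi:\BrPic(\cC)\to\Aut_{br}\big(\cZ(\cC)\big),\]
and proved that it is bijective on $\pi_0$ and $\pi_1$ over an algebraically closed field of characteristic zero \cite[Thm.~1.1]{ENO}.
Over a general field $\K$ this can fail.
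Sanford \cite{San26} measured the failure in two theorems, and the purpose of this paper is to prove them more simply.
The first identifies the homotopy fiber of $\Phi$.
Here $\Omega$ denotes the endomorphism algebra of the unit object.

\begin{restated}{thm:fiber}
Let $\cC$ be a multifusion category over $\K$ with $\Omega\cZ(\cC)=\K$.
Then $\cV\mapsto\cC\boxtimes\cV$ is a monoidal equivalence from $\BrPic(\Vec_\K)$ to the homotopy fiber of $\Phi$, so that
\[\BrPic(\Vec_\K)\to\BrPic(\cC)\xrightarrow{\Phi}\Aut_{br}\big(\cZ(\cC)\big)\]
is a homotopy fiber sequence.
\end{restated}

The second identifies the image of $\pi_0\Phi$.
For a braided autoequivalence $F$, let $\cT_F$ be the tensor product of $\cC$ and its monoidal opposite over $\cZ(\cC)$, with the action on $\cC$ twisted by $F$ (Definition \ref{def:T}).
By a theorem of Sanford and Snyder \cite{SS}, the group of Morita classes of invertible multifusion categories is $H^3(\K;\mathbb G_m)$.

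\begin{restated}{thm:six}
Let $\cC$ be a multifusion category over $\K$ with $\Omega\cZ(\cC)=\K$.
Each $\cT_F$ is an invertible multifusion category, and its Morita class defines a homomorphism $\cT$ that continues the long exact sequence of Theorem \ref{thm:fiber}:
\begin{multline*}
1\to\Inv\big(\cZ(\cC)\big)\to\aut_\otimes(\Id_{\cZ(\cC)})\to\Br(\K)\to\brpic(\cC)\\
\xrightarrow{\pi_0\Phi}\aut_{br}\big(\cZ(\cC)\big)\xrightarrow{\cT}H^3(\K;\mathbb G_m)
\end{multline*}
is exact. The map $\cT$ need not be surjective.
\end{restated}

These are \cite[Thms.~7.3 and 7.6]{San26}, except that there $\cC$ is also required to have a simple unit and to be 2-separable, which forces $\cZ(\cC)$ to be semisimple.
We use neither assumption.
For example, the theorems above cover $G$-graded vector spaces when the characteristic of $\K$ divides $|G|$.

Sanford's proof, the only earlier one over a general field that we know, shows that $\cC$ is an invertible 1-morphism $\cZ(\cC)\to\Vec_\K$ in the Morita 4-category of braided tensor categories.
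This means inverting two bimodules.
The first is handled by a computation with double cosets in a Galois group.
The second requires a computation with ends, the identification of a dual category with a M\"uger center, and the nondegeneracy of $\cZ(\cC)$.
The two theorems are then deduced inside the 4-category.

Our starting point is a classical fact.
If an algebra $B$ contains a central simple algebra $A$, then $B$ is the tensor product of $A$ and its centralizer (see \cite{AG} for the version over a commutative ring).
Consequently a map $B\to B'$ of algebras under $A$ is an isomorphism as soon as it is an isomorphism on centralizers.
The same principle holds with $\cC$ in the role of $A$, and applying it to an action of $\cT_F$ gives the following criterion.

\begin{restated}{thm:criterion}
Let $\cC$ and $\cS$ be multifusion categories with $\Omega\cZ(\cC)=\K$, and let $F\in\Aut_{br}(\cZ(\cC))$.
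A $(\cT_F,\cS)$ bimodule is invertible if and only if its underlying $(\cC,\cC\boxtimes\cS)$ bimodule is invertible.
\end{restated}

The case $\cS=\Vec_\K$ says that the homotopy fiber of $\Phi$ over $F$ is the space of Morita trivializations of $\cT_F$.
This determines both the fiber over the identity and the image of $\pi_0\Phi$.
The case of general $\cS$ shows that $F\mapsto\cT_F$ is multiplicative, and hence that $\cT_F$ is invertible.
The hypothesis on $\Omega\cZ(\cC)$ enters through Lemma \ref{lem:faithful}, where a linear independence argument replaces the Galois theory.

The closest earlier argument is Kong and Zheng's proof of the theorem of Etingof, Nikshych, and Ostrik \cite{KZ}.
They already categorify the decomposition $B\cong A\otimes_{Z(A)}B^A$, and they recover a bimodule $\cM$ by showing that a category of the form $\cT_F$ has trivial center and is therefore $\End(\cM)$.
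That last implication fails when $H^3(\K;\mathbb G_m)\neq0$ \cite{SS}.
The underlying category of $\cT_F$ also occurs, as a category of modules, in the original proof \cite[\S5]{ENO}.
That proof was taken up for finite tensor categories over algebraically closed fields in \cite{DN} and in \cite{SY}, the latter by way of a classification of Lagrangian algebras.
What we add is Theorem \ref{thm:criterion}, with its two directions and its auxiliary category $\cS$, and Lemma \ref{lem:faithful}.
With these, the center of $\cT_F$ never has to be computed.

Section \ref{sec:prelim} states the results that we quote.
Section \ref{sec:morita} proves the Morita theory that we need, Section \ref{sec:T} proves the criterion, and Section \ref{sec:fibers} deduces the two theorems.
No result of \cite{San26} is used, and from \cite{ENO} we need only the constructions of $\BrPic(\cC)$ and $\Phi$.

\section{Preliminaries}\label{sec:prelim}

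Let $\K$ be any field.
A linear category is \emph{finite} if it is equivalent to the category of finite dimensional modules over a finite dimensional $\K$-algebra, and \emph{1-separable} if this algebra can be chosen separable.
All of our linear categories are finite.
All functors between them, including tensor products and actions, are linear and right exact in each variable.
We suppress associativity and unit constraints, and often write $XY$ for $X\otimes Y$.
The duality maps are $\ev_X:X^*\otimes X\to\1$ and $\coev_X:\1\to X\otimes X^*$.

\begin{definition}
A \emph{multifusion category} is a 1-separable rigid monoidal category.
It is \emph{fusion} if $\1$ is simple.
\end{definition}

Multifusion categories are closed under the Deligne product $\boxtimes$ and under passage to the monoidal opposite $\cC^{mp}$.
Morphism spaces between objects $X\boxtimes Y$ are the tensor products over $\K$ of the morphism spaces of the factors.

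For a right module $\cM$ and a left module $\cN$ over a monoidal category $\cB$, a functor $H$ on $\cM\times\cN$ is \emph{balanced} if it comes with natural isomorphisms $H(M\ract X,N)\cong H(M,X\lact N)$ that are multiplicative in $X$.
The relative product $\cM\boxtimes_\cB\cN$ is defined by a universal property: functors out of it are balanced functors, and natural transformations between them are those that commute with the balancings.

For algebras $A$ and $B$ in $\cB$, we write ${}_A\cB$, $\cB_B$, and ${}_A\cB_B$ for the categories of left modules, right modules, and bimodules.
The algebra $A$ is \emph{separable} if its multiplication has a section in ${}_A\cB_A$.
This holds whenever ${}_A\cB_A$ is semisimple, and it implies that every $A$ module is a summand of a free one.
The following facts, which go back to \cite{Ost,EO,DSS}, are valid over any field.

\begin{proposition}\label{prop:standard}
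Let $\cB$ be a finite monoidal category, and let $A$ and $B$ be algebras in $\cB$.
\begin{enumerate}
\item The category ${}_A\cB_B$ is finite, and $\otimes$ induces ${}_A\cB\boxtimes_\cB\cB_B\simeq{}_A\cB_B$.
Tensoring over $A$ identifies ${}_A\cB_A$ with the category of $\cB$ module endofunctors of ${}_A\cB$, and also with that of $\cB_A$.
\item If $\cB$ is rigid, then every right $\cB$ module category has the form ${}_A\cB$ for some $A$, and every left one has the form $\cB_B$ for some $B$.
\item If $\cB$ is multifusion and $A$ is separable, then ${}_A\cB$ and $\cB_A$ are 1-separable.
\end{enumerate}
\end{proposition}

See \cite[Thm.~2.2.3 and \S2.3]{KZ} for (1) and (2), and \cite[Thm.~A.23]{San25} for (3).
For rigid $\cB$, parts (1) and (2) show that relative products exist, and that $\cM\boxtimes_\cB\cB_B$ is the category of right $B$ modules in $\cM$.

\begin{definition}
Let $\cA$ and $\cB$ be rigid.
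An $(\cA,\cB)$ bimodule $\cM$ is \emph{invertible} if there are a $(\cB,\cA)$ bimodule $\cM'$ and bimodule equivalences $\cM\boxtimes_\cB\cM'\simeq\cA$ and $\cM'\boxtimes_\cA\cM\simeq\cB$.
We then call $\cA$ and $\cB$ \emph{Morita equivalent}, and write $\cA\sim\cB$.
The invertible $(\cC,\cC)$ bimodules, their equivalences, and the isomorphisms between these form the monoidal 2-groupoid $\BrPic(\cC)$, whose $\pi_0$ is $\brpic(\cC)$.
\end{definition}

A multifusion category $\cS$ is called invertible if $\cS\boxtimes\cS'\sim\Vec_\K$ for some multifusion category $\cS'$.
As in \cite{San26}, the next result serves only to identify the target of $\cT$.

\begin{theorem}[{\cite[Thm.~5.9]{SS}}]\label{thm:SS}
The group of Morita classes of invertible multifusion categories over $\K$, under $\boxtimes$, is isomorphic to $H^3(\K;\mathbb G_m)$.
\end{theorem}

Finally, let $\cC$ be multifusion.
We regard $\cC$ bimodules as right modules over $\cC^e:=\cC\boxtimes\cC^{mp}$.
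The \emph{centralizer} of $\cC$ in a bimodule $\cX$ is
\[\cZ_\cC(\cX):=\Fun_{\cC^e}(\cC,\cX).\]
By evaluation at $\1$, its objects are objects $H\in\cX$ equipped with isomorphisms $H\ract Y\cong Y\lact H$ that are natural and multiplicative in $Y\in\cC$.
The Drinfeld center is $\cZ(\cC)=\End_{\cC^e}(\cC)$.
We write its objects as $z$, with half-braiding $\beta^z_Y:zY\to Yz$ and corresponding endofunctor $z\otimes-$.
It is braided and rigid \cite[\S\S7.13, 8.5]{EGNO}, and it is finite by Proposition \ref{prop:standard}.
Note that
\[\Omega\cZ(\cC)=\{c\in\Omega\cC\;:\;c\otimes\id_X=\id_X\otimes c\text{ for all }X\in\cC\}.\]
Its braided autoequivalences and their monoidal isomorphisms form the monoidal groupoid $\Aut_{br}(\cZ(\cC))$, whose $\pi_0$ is $\aut_{br}(\cZ(\cC))$.

\section{Faithful modules and invertible bimodules}\label{sec:morita}

A module category is \emph{faithful} if no nonzero object acts on it as the zero functor.
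We begin with a form of the double centralizer theorem.
The argument is the standard one (compare \cite[Thm.~7.12.11]{EGNO} and \cite[Thm.~4.3]{San26}), and we include it to show that it needs no assumption on the field and no semisimplicity.

\begin{proposition}\label{prop:morita}
Let $\cA$ and $\cB$ be rigid.
An $(\cA,\cB)$ bimodule $\cM$ is invertible if and only if it is faithful over $\cB$ and the action $\cA\to\End_\cB(\cM)$ is an equivalence.
\end{proposition}

\begin{proof}
Suppose that $\cM$ has an inverse $\cM'$.
An object of $\cB$ that kills $\cM$ also kills $\cM'\boxtimes_\cA\cM\simeq\cB$, so it is zero.
Moreover $-\boxtimes_\cA\cM$ is an equivalence between 2-categories of right modules, so it induces an equivalence $\cA\simeq\End_\cA(\cA)\to\End_\cB(\cM)$.

For the converse, Proposition \ref{prop:standard} lets us take $\cM={}_A\cB$ and $\cA={}_A\cB_A$.
Put $\cM'=\cB_A$.
Then $\cM\boxtimes_\cB\cM'\simeq\cA$, and it remains to show that the $\cB$ bimodule functor $\otimes_A:\cM'\boxtimes_\cA\cM\to\cB$ is an equivalence.

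Choose a projective generator $V$ of $\cM$, and let $E$ be the algebra $V\otimes V^*$ in $\cB$.
If $X\in\cB$ is nonzero, then faithfulness shows that $V\otimes X$ and $X\otimes V^*\cong(V\otimes{}^*X)^*$ are nonzero.
The exact functors $V\otimes-$ and $-\otimes V^*$ are therefore conservative.
They have left adjoints $V^*\otimes-$ and $-\otimes V$, so by the Barr-Beck theorem they are equivalences $\cB\to{}_E\cB$ and $\cB\to\cB_E$, of right and left $\cB$ modules respectively.

The action of $A$ on $V$ gives an algebra map $A\to E$, which makes $E$ an algebra in $\cA$.
The two equivalences above induce equivalences of $\cA$ modules
\[\cM'\simeq{}_E\cB_A={}_E\cA\qquad\text{and}\qquad\cM\simeq{}_A\cB_E=\cA_E.\]
Thus $\cM'\boxtimes_\cA\cM\simeq{}_E\cA_E={}_E\cB_E$, by the functor that sends $(X,Y)$ to $V\otimes(X\otimes_AY)\otimes V^*$.
This functor is $\otimes_A$ followed by the equivalence $V\otimes-\otimes V^*:\cB\to{}_E\cB_E$, so $\otimes_A$ is an equivalence.
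\end{proof}

\begin{remark}
If $\cA$ and $\cB$ are multifusion and $\cM={}_A\cB$ is invertible, then ${}_A\cB_A\simeq\cA$ is semisimple.
So $A$ is separable and $\cM$ is 1-separable.
Allowing all finite bimodules therefore changes neither $\BrPic(\cC)$ nor the notion of Morita equivalence.
\end{remark}

For the rest of the paper, $\cC$ is a multifusion category with $\Omega\cZ(\cC)=\K$, and $\cZ:=\cZ(\cC)$.
If $A$ is a central simple algebra, then every ideal of $A\otimes S$ comes from an ideal of $S$.
Here is the analogous statement for $\cC$.

\begin{lemma}\label{lem:faithful}
Let $\cS$ be a multifusion category.
A right $\cC\boxtimes\cS$ module $\cM$ is faithful if and only if it is faithful over $\cS$.
\end{lemma}

\begin{proof}
The `only if' direction is clear, so assume that $\cM$ is faithful over $\cS$.
Call an object of the semisimple category $\cC\boxtimes\cS$ \emph{null} if it kills $\cM$.
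Null objects are closed under sums, summands, and tensoring on either side with any object.
Let $e\in\End(\1)$ be the projection onto the sum of the null simple summands of $\1$.

Let $X$ be simple.
The maps $e\otimes\id_X$ and $\id_X\otimes e$ have null images, so they both vanish if $X$ is not null.
If $X$ is null, then so are $X\otimes X^*$ and $X^*\otimes X$.
Hence $\coev_X\circ e=\coev_X$ and $e\circ\ev_X=\ev_X$, and the zigzag identity gives $e\otimes\id_X=\id_X=\id_X\otimes e$.
It follows that $e\otimes\id_X=\id_X\otimes e$ for every object $X$.

Now write $e=\sum_ic_i\boxtimes s_i$ in $\Omega\cC\otimes_\K\Omega\cS$, with the $s_i$ linearly independent.
Taking $X=Y\boxtimes\1$ gives
\[\sum_i(c_i\otimes\id_Y-\id_Y\otimes c_i)\boxtimes s_i=0\qquad\text{in }\End(Y)\otimes_\K\Omega\cS\]
for all $Y\in\cC$.
So each $c_i$ lies in $\Omega\cZ=\K$, and $e=\id_\1\boxtimes s$ for an idempotent $s\in\Omega\cS$.
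The image of $s$ kills $\cM$, so $s=0$ and $e=0$.
Since a null simple object satisfies $\id_X=e\otimes\id_X$, there are none.
\end{proof}

The following consequence is well known over an algebraically closed field \cite{EO,KZ}.
For 2-separable fusion categories, its first sentence is \cite[Cor.~6.8]{San26}.

\begin{corollary}\label{cor:centralizer}
The $(\cZ,\cC^e)$ bimodule $\cC$ is invertible. Consequently:
\begin{enumerate}
\item For every right $\cZ$ module $\cN$, the functor $N\mapsto N\boxtimes_\cZ(-)$ is an equivalence $\cN\to\cZ_\cC(\cN\boxtimes_\cZ\cC)$.
\item A $\cC$ bimodule functor $a$ is an equivalence if and only if $\cZ_\cC(a)$ is an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
The module $\cC$ is faithful over $\cC^{mp}$, as one sees by acting on $\1$.
By Lemma \ref{lem:faithful} it is faithful over $\cC^e$, and since $\cZ=\End_{\cC^e}(\cC)$, it is invertible by Proposition \ref{prop:morita}.
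Thus $-\boxtimes_\cZ\cC$ is an equivalence from the 2-category of right $\cZ$ modules to that of $\cC$ bimodules.
Its effect on the hom category $\Fun_\cZ(\cZ,\cN)\simeq\cN$ is the functor in (1).
This functor is natural in $\cN$, so $\cZ_\cC$ is the inverse equivalence of 2-categories, and (2) follows.
\end{proof}

\section{Modules over \texorpdfstring{$\cT_F$}{T\_F}}\label{sec:T}

Fix $F\in\Aut_{br}(\cZ)$.
Let $\cC^F$ denote $\cC$ with the right $\cZ$ action $X\ract z=XF(z)$.

\begin{definition}\label{def:T}
As a category, $\cT_F:=\cC^F\boxtimes_\cZ\cC$.
We write $[X,Y]$ for the image of the pair $(X,Y)$, so the balancing reads $[XF(z),Y]\cong[X,zY]$.
The tensor product is
\[[X,Y]\otimes[X',Y']:=[XX',Y'Y].\]
This expression is balanced in $(X',Y')$ by the given balancing, and in $(X,Y)$ by
\begin{equation}\label{eq:balance}
\begin{split}
[XF(z)X',Y'Y]&\xrightarrow{\beta}[XX'F(z),Y'Y]\\
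&\cong[XX',zY'Y]\xrightarrow{\beta}[XX',Y'zY].
\end{split}
\end{equation}
The two balancings commute because $F$ is braided.
The associator and unit are induced by those of $\cC\boxtimes\cC^{mp}$, so that $X\boxtimes Y\mapsto[X,Y]$ is a monoidal functor $\cC\boxtimes\cC^{mp}\to\cT_F$.
\end{definition}

This is the usual product of monoidal categories over a braided category \cite{Gre,KZ,BJS}.
It is the category written $\cC^{mp}\boxtimes_\cZ\cZ_F\boxtimes_\cZ\cC$ in \cite[Def.~7.5]{San26}.
We have absorbed the twist $\cZ_F$ into $\cC$, and listed the two factors in the order in which they act on a bimodule (see also Remark \ref{rem:conventions}).
Up to monoidal equivalence, $\cT_F$ depends only on the isomorphism class of $F$.

\begin{lemma}\label{lem:multifusion}
The category $\cT_F$ is multifusion.
\end{lemma}

\begin{proof}
Choose an algebra $L$ in $\cZ$ with $\cC\simeq\cZ_L$ as left $\cZ$ modules.
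Since $\cC$ is an invertible $(\cZ,\cC^e)$ bimodule, the category ${}_L\cZ_L\simeq\End_\cZ(\cC)\simeq\cC^e$ is semisimple.
So $L$ is separable, and so is the algebra $A$ in $\cC$ that underlies $F(L)$.
By Proposition \ref{prop:standard}, $\cT_F\simeq\cC^F\boxtimes_\cZ\cZ_L\simeq\cC_A$ is 1-separable.

Every object of $\cC_A$ is a summand of a free module $X\otimes A$.
In $\cT_F$ this is the object $[X,P]$, where $P\in\cC$ corresponds to $L\in\cZ_L$.
It has both duals, being the image of $X\boxtimes P$ under a monoidal functor, and so its summands have both duals too.
\end{proof}

Let $\cS$ be a multifusion category and $\cM$ a $(\cC,\cC\boxtimes\cS)$ bimodule.
For $z\in\cZ$, the half-braiding makes $z\lact-$ and $-\ract z$ into bimodule endofunctors of $\cM$.

\begin{definition}
An \emph{$F$-central structure} on $\cM$ is a family of isomorphisms of bimodule functors $\sigma_z:F(z)\lact-\to-\ract z$, natural in $z\in\cZ$, such that for all $z,w\in\cZ$ and $M\in\cM$,
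\begin{equation}\label{eq:central}
\sigma_{zw,M}=(\sigma_{z,M}\ract w)\circ(F(z)\lact\sigma_{w,M}).
\end{equation}
The $F$-central bimodules form a 2-category, whose 1-morphisms are the bimodule functors that commute with $\sigma$, and whose 2-morphisms are all bimodule natural transformations.
\end{definition}

The next lemma only unpacks the universal property of $\cT_F$.
Versions of it appear in \cite{Lau,BJS}.

\begin{lemma}\label{lem:modules}
The formula $[X,Y]\lact M=X\lact M\ract Y$ identifies the 2-category of $(\cT_F,\cS)$ bimodules with the 2-category of $F$-central $(\cC,\cC\boxtimes\cS)$ bimodules.
\end{lemma}

\begin{proof}
By the universal property, a $(\cT_F,\cS)$ bimodule is a $(\cC,\cC\boxtimes\cS)$ bimodule together with a balancing
\[b_{X,z,Y}:XF(z)\lact(-)\ract Y\to X\lact(-)\ract zY\]
by isomorphisms of $\cS$ module functors, such that the constraint
\[XX'\lact M\ract Y'Y\cong X\lact(X'\lact M\ract Y')\ract Y\]
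is balanced both in $(X',Y')$ and in $(X,Y)$.
The module axioms impose nothing further, as they can be checked on the objects $[X,Y]$.

Put $\sigma_z=b_{\1,z,\1}$.
The condition in $(X',Y')$ says exactly that $b_{X,z,Y}=X\lact\sigma_z\ract Y$.
Given this, multiplicativity of $b$ in $z$ is \eqref{eq:central}.
By \eqref{eq:balance}, the condition in $(X,Y)$ says that $\sigma_{z,X'\lact M\ract Y'}$ is the composite
\begin{align*}
F(z)X'\lact M\ract Y'&\xrightarrow{\beta}X'F(z)\lact M\ract Y'\\
&\xrightarrow{\sigma_{z,M}}X'\lact M\ract zY'\xrightarrow{\beta}X'\lact M\ract Y'z,
\end{align*}
which means that $\sigma_z$ is a morphism of $\cC$ bimodule functors.
Likewise, the structure isomorphism $H(X\lact M\ract Y)\cong X\lact H(M)\ract Y$ of a bimodule functor $H$ is balanced exactly when $H$ commutes with $\sigma$.
The axiom for a module natural transformation can again be checked on the objects $[X,Y]$.
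\end{proof}

We come to the main step.

\begin{theorem}\label{thm:criterion}
Let $\cC$ and $\cS$ be multifusion categories with $\Omega\cZ(\cC)=\K$, and let $F\in\Aut_{br}(\cZ(\cC))$.
A $(\cT_F,\cS)$ bimodule is invertible if and only if its underlying $(\cC,\cC\boxtimes\cS)$ bimodule is invertible.
\end{theorem}

\begin{proof}
Call the bimodule $\cM$.
By Lemma \ref{lem:faithful}, it is faithful over $\cS$ exactly when it is faithful over $\cC\boxtimes\cS$.
By Proposition \ref{prop:morita}, it is enough to show that if either of the action functors
\[a:\cT_F\to\End_\cS(\cM),\qquad a':\cC\to\End_{\cC\boxtimes\cS}(\cM)\]
is an equivalence, then so is the other.
We will see that $a'$ is the functor that $a$ induces on centralizers.

Make the source and target of $a$ into $\cC$ bimodules by multiplying with the objects $[\1,Y]$ and with their images $-\ract Y$:
\begin{align*}
Y_1\cdot T\cdot Y_2&:=[\1,Y_2]\otimes T\otimes[\1,Y_1],\\
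Y_1\cdot H\cdot Y_2&:=H(-\ract Y_1)\ract Y_2.
\end{align*}
Since $a$ is monoidal, it is a $\cC$ bimodule functor.

In the source we have $Y_1\cdot[X,Y]\cdot Y_2=[X,Y_1YY_2]$, and by \eqref{eq:balance} an object of $\cZ$ moves past $Y_1$ by its half-braiding.
So the source is $\cC^F\boxtimes_\cZ\cC$, with the bimodule structure of the second factor.
By Corollary \ref{cor:centralizer}(1), the functor $X\mapsto[X,-]$ is an equivalence
\[\cC\simeq\cZ_\cC(\cT_F).\]
An object of the centralizer in the target is an $\cS$ module functor $H$, together with isomorphisms of $\cS$ module functors $H(-)\ract Y\cong H(-\ract Y)$ that are natural and multiplicative in $Y$.
This is just a $\cC\boxtimes\cS$ module functor, and similarly for morphisms, so
\[\cZ_\cC\big(\End_\cS(\cM)\big)\simeq\End_{\cC\boxtimes\cS}(\cM).\]
Under these identifications $\cZ_\cC(a)$ sends $X$ to $a([X,\1])=X\lact-$, equipped with the constraint $(X\lact M)\ract Y\cong X\lact(M\ract Y)$ of $\cM$.
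Hence $\cZ_\cC(a)\cong a'$, and Corollary \ref{cor:centralizer}(2) finishes the proof.
\end{proof}

\section{The fibers of \texorpdfstring{$\Phi$}{Phi}}\label{sec:fibers}

We first note that central structures compose.
Let $\cM$ be an $F$-central $(\cC,\cC\boxtimes\cS)$ bimodule, and let $\cN$ be a $G$-central $(\cC,\cC\boxtimes\cS')$ bimodule.
Then $\cM\boxtimes_\cC\cN$ is a $(\cC,\cC\boxtimes\cS\boxtimes\cS')$ bimodule, and it has the $FG$-central structure
\begin{equation}\label{eq:compose}
\begin{split}
(FG(z)\lact M)\boxtimes_\cC N&\xrightarrow{\sigma}(M\ract G(z))\boxtimes_\cC N\\
&\cong M\boxtimes_\cC(G(z)\lact N)\xrightarrow{\sigma}M\boxtimes_\cC(N\ract z).
\end{split}
\end{equation}
Indeed, each of the three steps is an isomorphism of bimodule endofunctors of $\cM\boxtimes_\cC\cN$ that is natural and multiplicative in $z$.
If $\cM$ and $\cN$ are invertible, then so is $\cM\boxtimes_\cC\cN\simeq\cM\boxtimes_{\cC\boxtimes\cS}(\cN\boxtimes\cS)$.

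In this language, the construction of $\Phi$ in \cite[\S5]{ENO} and \cite[\S7]{San26} goes as follows.
Let $\cM$ be an invertible $\cC$ bimodule.
The functors $z\mapsto z\lact-$ and $z\mapsto-\ract z$ are equivalences $\cZ\to\End_{\cC^e}(\cM)$, because they are induced by $-\boxtimes_\cC\cM$ and $\cM\boxtimes_\cC-$.
The braided autoequivalence $\Phi(\cM)$ is the second followed by the inverse of the first, so $\cM$ comes with a $\Phi(\cM)$-central structure $\sigma^\cM$.
Since $z\mapsto z\lact-$ is monoidal and fully faithful, the formula
\begin{equation}\label{eq:gamma}
\sigma_z=\sigma^\cM_z\circ(\gamma_z\lact-)
\end{equation}
is a bijection between monoidal isomorphisms $\gamma:F\to\Phi(\cM)$ and $F$-central structures $\sigma$ on $\cM$.
For a bimodule equivalence $H:\cM\to\cN$, the isomorphism $\Phi(H):\Phi(\cM)\to\Phi(\cN)$ corresponds to the transport of $\sigma^\cM$ along $H$.
The monoidal structure $\Phi(\cM)\Phi(\cN)\to\Phi(\cM\boxtimes_\cC\cN)$ corresponds to \eqref{eq:compose}.

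The homotopy fiber $\hofib_F(\Phi)$ over $F$ is the 2-groupoid of pairs $(\cM,\gamma)$ with $\gamma:F\to\Phi(\cM)$ as above.
Its 1-morphisms $(\cM,\gamma)\to(\cN,\gamma')$ are the bimodule equivalences $H$ with $\Phi(H)\circ\gamma=\gamma'$, and its 2-morphisms are all bimodule natural isomorphisms.

\begin{proposition}\label{prop:fibers}
For every $F\in\Aut_{br}(\cZ)$, the homotopy fiber $\hofib_F(\Phi)$ is equivalent to the 2-groupoid of invertible $(\cT_F,\Vec_\K)$ bimodules, by an equivalence that preserves the underlying $\cC$ bimodule.
\end{proposition}

\begin{proof}
Under \eqref{eq:gamma}, a pair $(\cM,\gamma)$ is an invertible $\cC$ bimodule with an $F$-central structure, and the equation $\Phi(H)\circ\gamma=\gamma'$ says that $H$ commutes with the central structures.
Now apply Lemma \ref{lem:modules} and Theorem \ref{thm:criterion} with $\cS=\Vec_\K$.
\end{proof}

\begin{theorem}\label{thm:fiber}
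Let $\cC$ be a multifusion category over $\K$ with $\Omega\cZ(\cC)=\K$.
Then $\cV\mapsto\cC\boxtimes\cV$ is a monoidal equivalence from $\BrPic(\Vec_\K)$ to the homotopy fiber of $\Phi$, so that
\[\BrPic(\Vec_\K)\to\BrPic(\cC)\xrightarrow{\Phi}\Aut_{br}\big(\cZ(\cC)\big)\]
is a homotopy fiber sequence.
\end{theorem}

\begin{proof}
The regular bimodule $\cC$ is invertible, and the half-braidings are an $\Id$-central structure on it.
By Theorem \ref{thm:criterion}, $\cC$ is an invertible $(\cT_\Id,\Vec_\K)$ bimodule.
Tensoring with it is therefore an equivalence $\cV\mapsto\cC\boxtimes\cV$ from the 2-groupoid of invertible $(\Vec_\K,\Vec_\K)$ bimodules to that of invertible $(\cT_\Id,\Vec_\K)$ bimodules.
The former is $\BrPic(\Vec_\K)$, and the latter is $\hofib_\Id(\Phi)$ by Proposition \ref{prop:fibers}.

As a map to $\BrPic(\cC)$, this assignment is monoidal by way of the equivalences
\[(\cC\boxtimes\cV)\boxtimes_\cC(\cC\boxtimes\cW)\simeq\cC\boxtimes\cV\boxtimes\cW\]
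induced by the tensor product of $\cC$.
These carry \eqref{eq:compose} to the half-braiding, because $\beta^z_{XY}=(\id_X\otimes\beta^z_Y)\circ(\beta^z_X\otimes\id_Y)$.
So they are 1-morphisms in the fiber.
As the fiber puts no condition on 2-morphisms, the whole monoidal structure lifts to it.
\end{proof}

\begin{theorem}\label{thm:six}
Let $\cC$ be a multifusion category over $\K$ with $\Omega\cZ(\cC)=\K$.
Each $\cT_F$ is an invertible multifusion category, and its Morita class defines a homomorphism $\cT$ that continues the long exact sequence of Theorem \ref{thm:fiber}:
\begin{multline*}
1\to\Inv\big(\cZ(\cC)\big)\to\aut_\otimes(\Id_{\cZ(\cC)})\to\Br(\K)\to\brpic(\cC)\\
\xrightarrow{\pi_0\Phi}\aut_{br}\big(\cZ(\cC)\big)\xrightarrow{\cT}H^3(\K;\mathbb G_m)
\end{multline*}
is exact. The map $\cT$ need not be surjective.
\end{theorem}

\begin{proof}
We begin with the homotopy groups.
Since $\End_{\cC^e}(\cC)=\cZ$, the group $\pi_1\BrPic(\cC)$ is the group $\Inv(\cZ)$ of classes of invertible objects, and $\pi_2\BrPic(\cC)=(\Omega\cZ)^\times=\K^\times$.
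In particular $\BrPic(\Vec_\K)$ has $\pi_1=1$ and $\pi_2=\K^\times$.
By Proposition \ref{prop:morita}, the category of modules over a finite dimensional algebra $R$ is an invertible $\Vec_\K$ bimodule exactly when $R\otimes-$ is an equivalence from $\Vec_\K$ to $R$ bimodules, that is, when $R$ is central simple.
So $\pi_0\BrPic(\Vec_\K)=\Br(\K)$, as in \cite[Prop.~4.9]{ENO}.
The groupoid $\Aut_{br}(\cZ)$ has $\pi_1=\aut_\otimes(\Id_\cZ)$ and $\pi_2=1$.
Hence the long exact sequence consists of an isomorphism $\K^\times\to\K^\times$ on $\pi_2$, followed by the displayed sequence as far as $\aut_{br}(\cZ)$.

Next let $F,G\in\Aut_{br}(\cZ)$.
Lemma \ref{lem:multifusion} allows us to take $\cS=\cT_F$ in Lemma \ref{lem:modules} and Theorem \ref{thm:criterion}.
The regular $(\cT_F,\cT_F)$ bimodule is invertible, so $\cT_F$ is an invertible, $F$-central $(\cC,\cC\boxtimes\cT_F)$ bimodule.
The same holds for $G$.
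By \eqref{eq:compose}, $\cT_F\boxtimes_\cC\cT_G$ is an invertible, $FG$-central $(\cC,\cC\boxtimes\cT_F\boxtimes\cT_G)$ bimodule.
The same two results, read in the other direction with $\cS=\cT_F\boxtimes\cT_G$, turn it into a Morita equivalence
\[\cT_{FG}\sim\cT_F\boxtimes\cT_G.\]
We saw in the previous proof that $\cT_\Id\sim\Vec_\K$.
Taking $G=F^{-1}$ shows that $\cT_F$ is invertible, and so by Theorem \ref{thm:SS} the map $\cT$ is a homomorphism to $H^3(\K;\mathbb G_m)$.

The class of $F$ lies in the image of $\pi_0\Phi$ exactly when $\hofib_F(\Phi)$ is nonempty.
By Proposition \ref{prop:fibers}, this happens exactly when $\cT_F\sim\Vec_\K$.
This is exactness at $\aut_{br}(\cZ)$.

Finally, $\aut_{br}(\cZ)$ is trivial for $\cC=\Vec_\K$, whereas $H^3(\K;\mathbb G_m)\neq0$ for $\K=\mathbb C(x_1,x_2,x_3)$ \cite[Ex.~2.8]{SS}.
In this case $\cT$ is not surjective.
\end{proof}

\begin{remark}
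The two bimodules that are inverted in \cite[Thm.~6.10]{San26} are $\cC$ as a $(\cZ,\cC^e)$ bimodule and $\cC$ as a $(\cT_\Id,\Vec_\K)$ bimodule.
Here the first is Corollary \ref{cor:centralizer}, and Theorem \ref{thm:criterion} derives the second from the first.
This is why nothing about the M\"uger center of $\cZ$ was needed.
\end{remark}

\begin{remark}\label{rem:conventions}
To reorder the factors of $\cT_F$, one turns right $\cZ$ actions into left ones and vice versa, using either the braiding or its inverse.
The map $\cT$ does not depend on these choices.
Changing one composes $F$ with the identity functor whose monoidal structure is the double braiding, or with its inverse.
The Drinfeld isomorphism \cite[\S8.9]{EGNO} identifies these two functors with the double dual functors of $\cZ$.
They are induced by the double dual functors of $\cC$, so they lie in the image of $\pi_0\Phi$, and by Theorem \ref{thm:six} they do not change the Morita class of $\cT_F$.
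\end{remark}

\begin{thebibliography}{EGNO15}

\bibitem[AG60]{AG}
M.~Auslander and O.~Goldman,
\emph{The Brauer group of a commutative ring},
Trans. Amer. Math. Soc. \textbf{97} (1960), 367--409.

\bibitem[BJS21]{BJS}
A.~Brochier, D.~Jordan, and N.~Snyder,
\emph{On dualizability of braided tensor categories},
Compos. Math. \textbf{157} (2021), 435--483.

\bibitem[DN13]{DN}
A.~Davydov and D.~Nikshych,
\emph{The Picard crossed module of a braided tensor category},
Algebra Number Theory \textbf{7} (2013), 1365--1403.

\bibitem[DSS19]{DSS}
C.~L.~Douglas, C.~Schommer-Pries, and N.~Snyder,
\emph{The balanced tensor product of module categories},
Kyoto J. Math. \textbf{59} (2019), 167--179.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{Tensor categories},
Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO10]{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik,
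\emph{Fusion categories and homotopy theory}, with an appendix by E.~Meir,
Quantum Topol. \textbf{1} (2010), 209--273.

\bibitem[EO04]{EO}
P.~Etingof and V.~Ostrik,
\emph{Finite tensor categories},
Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem[Gre13]{Gre}
J.~Greenough,
\emph{Relative centers and tensor products of tensor and braided fusion categories},
J. Algebra \textbf{388} (2013); arXiv:1102.3411.

\bibitem[KZ18]{KZ}
L.~Kong and H.~Zheng,
\emph{The center functor is fully faithful},
Adv. Math. \textbf{339} (2018), 749--779; arXiv:1507.00503.

\bibitem[Lau20]{Lau}
R.~Laugwitz,
\emph{The relative monoidal center and tensor products of monoidal categories},
Commun. Contemp. Math. \textbf{22} (2020); arXiv:1803.04403.

\bibitem[Ost03]{Ost}
V.~Ostrik,
\emph{Module categories, weak Hopf algebras and modular invariants},
Transform. Groups \textbf{8} (2003), 177--206.

\bibitem[San25]{San25}
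S.~Sanford,
\emph{Fusion categories over non-algebraically closed fields},
J. Algebra \textbf{663} (2025); arXiv:2401.02354.

\bibitem[San26]{San26}
S.~Sanford,
\emph{Putting the Brauer back in Brauer-Picard},
arXiv preprint, April 2026.

\bibitem[SS24]{SS}
S.~Sanford and N.~Snyder,
\emph{Invertible fusion categories},
arXiv:2407.02597.

\bibitem[SY26]{SY}
K.~Shimizu and H.~Yadav,
\emph{Lagrangian algebras and Brauer-Picard groupoids of finite tensor categories},
arXiv:2611.40776.

\end{thebibliography}

\end{document}
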